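\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\allowdisplaybreaks

\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\right)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SL}{\operatorname{SL}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the modularity of an overpartition analog of Ramanujan's $\omega(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann, Jennings-Shaffer, and Mahlburg proved that the overpartition generating function $\bar P_\omega(q)$ of Andrews, Dixit, Schultz, and Yee has, after two elementary terms are added, a modular completion of weight $1$. We give a short proof that uses no indefinite theta series. A telescoping sum and Liouville's theorem express a one-parameter deformation of $\bar P_\omega(q)$ through the product of two Appell--Lerch sums, and the theorem follows from one Taylor coefficient of this identity. We also obtain the multiplier on $\Gamma_0(4)$, the non-holomorphic part, and the image under the lowering operator, where we correct one term of the earlier formula.
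\end{abstract}

\maketitle

\section{Introduction and statement of results}

Weights and restrictions that depend on the smallest part of a partition often lead to mock modular forms. The best known instance is Andrews' spt-function \cite{Aspt}, whose automorphic behavior was determined by Bringmann \cite{Br}. Another is due to Andrews, Dixit, and Yee \cite{ADY}, who found that the partitions in which every odd part is less than twice the smallest part are generated by $q\omega(q)$. Here
\[
\omega(q):=\sum_{n\ge0}\frac{q^{2n(n+1)}}{(q;q^2)_{n+1}^2}
\]
is a third order mock theta function, and we write $(a)_n=(a;q)_n:=\prod_{0\le j<n}(1-aq^j)$ and $(a,b)_n:=(a)_n(b)_n$.

Andrews, Dixit, Schultz, and Yee \cite{ADSY} placed the same restriction on overpartitions whose smallest part is overlined. This leads to
\begin{equation}\label{E:P}
\bar P_\omega(q):=\sum_{n\ge1}\frac{(-q^{n+1})_n\,(-q^{2n+2};q^2)_\infty}{(1-q^n)\,(q^{n+1})_n\,(q^{2n+2};q^2)_\infty}\,q^n,
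\end{equation}
and they asked for the modular properties of this series. The answer was given by Bringmann, Jennings-Shaffer, and Mahlburg \cite[Theorems 1.1 and 4.4]{BJM}. To state it, let $\tau=u+iv$ lie in the upper half-plane, and put
\[
q:=e^{2\pi i\tau},\qquad \eta(\tau):=q^{\frac1{24}}(q)_\infty,\qquad \Theta(\tau):=\frac{\eta(2\tau)^2}{\eta(4\tau)}.
\]

\begin{theorem}\label{T:main}
The series $\bar P_\omega(q)+\frac14-\frac{\eta(4\tau)}{2\eta(2\tau)^2}$ is the holomorphic part of a function $\widehat P_\omega$ that satisfies
\[
\widehat P_\omega\left(\frac{a\tau+b}{c\tau+d}\right)=i^{\frac{cd}4-d+1}(c\tau+d)\widehat P_\omega(\tau)
\qquad\text{for all }\sm abcd\in\Gamma_0(4).
\]
\end{theorem}

The proof in \cite{BJM} first converts \eqref{E:P} into a triple indefinite theta series. This is split into eight differentiated specializations of a function of three elliptic variables, which is evaluated by a theorem of Bringmann, Rolen, and Zwegers \cite[Theorem 1.3]{BRZ}. The pieces are then completed, and a long calculation collects the holomorphic terms that the completions introduce.

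In this paper we replace all of these steps by a direct proof of the identity
\begin{equation}\label{E:key}
\bar P_\omega(q)+\frac14-\frac1{2\Theta}=M_1^2-M_0M_2,
\end{equation}
in which
\begin{equation}\label{E:Mk}
M_k(\tau):=\frac1{2\eta(\tau)^3}\sum_{n\in\frac12+\Z}(-1)^{n-\frac12}\,n^k\,\frac{1+iq^n}{1-iq^n}\,q^{\frac{n^2}2}.
\end{equation}
The proof rests on the finite $q$-binomial theorem, a telescoping sum, and Liouville's theorem. The $M_k$ are derivatives of a single Appell--Lerch sum, and Zwegers' transformation law \cite{Zw} shows that for $k\le2$ they have completions of weight $k-\frac12$. Both products in \eqref{E:key} therefore have weight $1$.

\begin{remark}
Our $\widehat P_\omega$ is the same function as in \cite{BJM}, where the transformation law is stated on a subgroup of $\Gamma_0(4)$. Theorem \ref{T:precise} gives its non-holomorphic part and its image under the lowering operator. The latter shows that \eqref{E:key} is a mock modular form of depth $2$ in the sense of \cite{BJM}. One term of the lowering formula in \cite{BJM} needs a correction, which we describe at the end of the paper.
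\end{remark}

Several ideas below come from earlier work. The deformation of $\bar P_\omega$ that we use is, up to normalization, the one in \cite{BJM,JS}, and we follow \cite{BJM} in expanding it with the finite triple product. A product of two Appell--Lerch sums occurs in \cite[Theorem 1.3]{BRZ}, and a completed product of the same kind as ours emerges at the end of the calculation in \cite{BJM}. Proving identities for such sums by functional equations is also a standard method; see for example \cite{Mo,Zw}. Our contribution is the observation that the deformed series itself satisfies a first order difference equation which the product solves, so that no multiple sum is needed.

Section \ref{S:prelim} lists the standard facts that we quote. Section \ref{S:product} contains the proof of \eqref{E:key}, and in Section \ref{S:proof} we complete its right-hand side.

\section{Preliminaries}\label{S:prelim}

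\subsection{Harmonic Maass forms}
We say that $f$ has \emph{weight $k$ and multiplier $\nu$} on $\Gamma_0(4)$ if $f(\gamma\tau)=\nu(\gamma)(c\tau+d)^kf(\tau)$ for all $\gamma=\sm abcd\in\Gamma_0(4)$, using the principal branch. Set
\[
L:=-2iv^2\frac{\partial}{\partial\overline\tau},\qquad \xi_k(f):=v^{k-2}\,\overline{L(f)},\qquad \Delta_k:=-\xi_{2-k}\circ\xi_k .
\]
A smooth function of weight $k$ is a \emph{harmonic Maass form} if it is annihilated by $\Delta_k$ and, at each cusp, differs from a finite sum of powers of $q$ by an exponentially decaying function. Its \emph{shadow} is its image under $\xi_k$. We use the following criterion, which is read off from the Fourier expansions at the cusps \cite[Section 3]{BF}.

\begin{lemma}\label{L:BF}
Let $f$ be smooth of weight $k$. Suppose that $\xi_k(f)$ is a cusp form, and that for each $\gamma\in\SL_2(\Z)$ there is a $C$ with $(c\tau+d)^{-k}f(\gamma\tau)=O(e^{Cv})$ as $v\to\infty$. Then $f$ is a harmonic Maass form.
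\end{lemma}

Non-holomorphic parts are written in terms of $\Gamma(s,x):=\int_x^\infty t^{s-1}e^{-t}\,dt$. As $L$ acts on functions of $v$ by $v^2\frac{\partial}{\partial v}$, we have for $n>0$
\begin{equation}\label{E:LGamma}
L\left(\Gamma(s,4\pi nv)q^{-n}\right)=-(4\pi n)^s\,v^{s+1}\,\overline{q^n}.
\end{equation}

\subsection{Jacobi's theta function and Zwegers' $\mu$-function}
Let $z=x+iy$, and write $\zeta^t:=e^{2\pi itz}$ and $q^t:=e^{2\pi it\tau}$ for real $t$. A prime denotes $\frac{\partial}{\partial z}=\frac12(\frac{\partial}{\partial x}-i\frac{\partial}{\partial y})$, and $D:=\frac1{2\pi i}\frac{\partial}{\partial z}$. We often suppress $\tau$. For $z,w\notin\Z\tau+\Z$, Zwegers defined
\[
\mu(z,w):=\frac{\zeta^{\frac12}}{\vartheta(w)}\sum_{n\in\Z}\frac{(-1)^ne^{2\pi inw}q^{\frac{n(n+1)}2}}{1-\zeta q^n},
\qquad
\widehat\mu(z,w):=\mu(z,w)+\frac i2R(z-w),
\]
where, with $E(t):=2\int_0^te^{-\pi s^2}ds$,
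\begin{align*}
\vartheta(z)&:=i\sum_{n\in\frac12+\Z}(-1)^{n-\frac12}q^{\frac{n^2}2}\zeta^n,\\
R(z)&:=\sum_{n\in\frac12+\Z}\left(\sgn(n)-E\left(\left(n+\frac yv\right)\sqrt{2v}\right)\right)(-1)^{n-\frac12}q^{-\frac{n^2}2}\zeta^{-n}.
\end{align*}
For real $t$, and with $\sgn(0):=0$, we have
\begin{equation}\label{E:E}
\sgn(t)-E(t)=\frac{\sgn(t)}{\sqrt\pi}\,\Gamma\left(\tfrac12,\pi t^2\right),\qquad |\sgn(t)-E(t)|\le e^{-\pi t^2}.
\end{equation}
Thus the terms of $R$ decay like a Gaussian, as do their derivatives, and $R$ may be differentiated termwise. The function $\vartheta$ is entire and odd, with zero set $\Z\tau+\Z$, and
\begin{equation}\label{E:theta}
\vartheta(z+\tau)=-q^{-\frac12}\zeta^{-1}\vartheta(z),\qquad \vartheta'(0)=-2\pi\eta^3.
\end{equation}
Let $\psi$ be the multiplier of $\eta$. The next lemma is contained in \cite[Propositions 1.3 and 1.4, Theorem 1.11]{Zw}.

\begin{lemma}\label{L:Zw}
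We have $\mu(z,w)=\mu(w,z)$ and $\widehat\mu(-z,-w)=\widehat\mu(z,w)$. If $\ell,m\in\Z$ and $\gamma=\sm abcd\in\SL_2(\Z)$, then
\begin{align*}
\widehat\mu(z,w+\ell\tau+m)&=(-1)^{\ell+m}q^{\frac{\ell^2}2}e^{-2\pi i\ell(z-w)}\widehat\mu(z,w),\\
\vartheta\left(\frac z{c\tau+d};\gamma\tau\right)&=\psi(\gamma)^3(c\tau+d)^{\frac12}e^{\frac{\pi icz^2}{c\tau+d}}\vartheta(z;\tau),\\
\widehat\mu\left(\frac z{c\tau+d},\frac w{c\tau+d};\gamma\tau\right)&=\psi(\gamma)^{-3}(c\tau+d)^{\frac12}e^{-\frac{\pi ic(z-w)^2}{c\tau+d}}\widehat\mu(z,w;\tau).
\end{align*}
\end{lemma}

By the symmetry of $\mu$,
\begin{equation}\label{E:thetamu}
\vartheta(z)\widehat\mu(z,w)=e^{\pi iw}\sum_{n\in\Z}\frac{(-1)^nq^{\frac{n(n+1)}2}\zeta^n}{1-e^{2\pi iw}q^n}+\frac i2\vartheta(z)R(z-w),
\end{equation}
so this product extends smoothly to all $z\in\C$.

For odd $d$, the multiplier of $\eta$ is
\[
\psi(\gamma)=\left(\frac cd\right)e^{\frac{\pi i}{12}\left(ac(1-d^2)+d(b-c+3)-3\right)},
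\]
where $(\frac cd)$ is Shimura's extension of the Jacobi symbol (see \cite[Chapter 4]{Kn}; if $c$ is odd as well, quadratic reciprocity puts the formula there into this shape). Since $8\mid 1-d^2$, it follows that $1/\Theta$ has weight $-\frac12$ on $\Gamma_0(4)$ with multiplier
\begin{equation}\label{E:chi}
\chi(\gamma):=\psi\sm a{4b}{c/4}d\,\psi\sm a{2b}{c/2}d^{-2}=\left(\frac cd\right)e^{\frac{\pi i}4\left(\frac{cd}4-d+1\right)}.
\end{equation}

\subsection{Combinatorial results}
We set $1/(q)_m:=0$ for $m<0$, so that $1/(q)_{m-1}=(1-q^m)/(q)_m$ for every $m\in\Z$. Expanding $(\zeta,\zeta^{-1}q)_n=(-\zeta)^{-n}q^{\frac{n(n+1)}2}(\zeta q^{-n})_{2n}$ by the finite $q$-binomial theorem \cite[Theorem 3.3]{A} gives the finite triple product
\begin{equation}\label{E:FJTP}
\frac{(\zeta,\zeta^{-1}q)_n}{(q)_{2n}}=\sum_{j\in\Z}\frac{(-1)^jq^{\frac{j(j-1)}2}\zeta^j}{(q)_{n-j}(q)_{n+j}}.
\end{equation}
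We also use the identities of Gauss and Jacobi,
\begin{equation}\label{E:GJ}
\begin{split}
\Theta(\tau)&=\frac{(q^2;q^2)_\infty}{(-q^2;q^2)_\infty}=(q)_\infty(-q;q^2)_\infty=\sum_{m\in\Z}(-1)^mq^{2m^2},\\
\eta(4\tau)^3&=\sum_{m\ge0}(-1)^m(2m+1)q^{\frac{(2m+1)^2}2}.
\end{split}
\end{equation}

\section{Representation in terms of Appell--Lerch sums}\label{S:product}

Fix $\tau$, let $T(z):=-i\vartheta(z)$, and define
\[
S(z):=\zeta^{\frac12}\sum_{n\ge0}\frac{(\zeta,\zeta^{-1}q)_n(-q;q^2)_n}{(q)_{2n}}\,q^n,
\qquad
A_\pm(z):=\sum_{n\in\frac12+\Z}\frac{(-1)^{n-\frac12}q^{\frac{n^2}2}\zeta^n}{1\mp iq^n}.
\]
These series converge locally uniformly in $z$. Hence $S$, $T$, and $A_\pm$ are entire, and each of them changes sign under $z\mapsto z+1$.

\begin{theorem}\label{T:product}
For all $z\in\C$, we have
\[
\frac{\eta^3}{\Theta}\,T(z)S(z)=A_+(z)A_-(z)-A_+(0)A_-(0).
\]
\end{theorem}

\begin{proof}
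Put
\[
U(z):=A_+(z)+A_-(z)-T(z)=q^{\frac18}\sum_{j\in\Z}(-1)^jq^{\frac{j(j+1)}2}\,\frac{1-q^{2j+1}}{1+q^{2j+1}}\,\zeta^{j+\frac12}.
\]
We first show that
\begin{equation}\label{E:diff}
S(z)+q^{-\frac12}\zeta^{-1}S(z+\tau)=\frac{\Theta}{\eta^3}\,U(z).
\end{equation}
By \eqref{E:FJTP}, the coefficient of $\zeta^{j+\frac12}$ on the left is
\begin{multline*}
(-1)^jq^{\frac{j(j-1)}2}\sum_{n\ge0}(-q;q^2)_n\,q^n\left(\frac1{(q)_{n-j}(q)_{n+j}}-\frac{q^{2j+1}}{(q)_{n-j-1}(q)_{n+j+1}}\right)\\
=(-1)^jq^{\frac{j(j+1)}2}\left(1-q^{2j+1}\right)\sum_{n\ge0}\frac{(-q;q^2)_n\,q^{n-j}}{(q)_{n-j}(q)_{n+j+1}}.
\end{multline*}
The last sum telescopes. Indeed, since
\[
\left(1+q^{2n+1}\right)-\left(1-q^{n-j}\right)\left(1-q^{n+j+1}\right)=q^{n-j}\left(1+q^{2j+1}\right),
\]
its $n$th term equals
\[
\frac{t_{n+1}-t_n}{1+q^{2j+1}},\qquad\text{where}\quad t_n:=\frac{(-q;q^2)_n}{(q)_{n-j-1}(q)_{n+j}}.
\]
One of $-j-1$ and $j$ is negative, so $t_0=0$. Moreover $t_n\to(-q;q^2)_\infty/(q)_\infty^2=q^{\frac18}\Theta/\eta^3$ as $n\to\infty$. This proves \eqref{E:diff}.

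Multiplying \eqref{E:diff} by $T(z)$ and using \eqref{E:theta}, we obtain
\[
T(z)S(z)-T(z+\tau)S(z+\tau)=\frac\Theta{\eta^3}\,T(z)U(z).
\]
On the other hand, $\pm iA_\pm(z+\tau)=A_\pm(z)-T(z)$ holds term by term. The product of these two relations is
\[
A_+(z+\tau)A_-(z+\tau)=A_+(z)A_-(z)-T(z)U(z).
\]
Therefore the entire function $A_+A_--\frac{\eta^3}\Theta TS$ has periods $1$ and $\tau$. By Liouville's theorem it equals its value at $z=0$, where $T$ vanishes.
\end{proof}

The series \eqref{E:Mk} are the derivatives $M_k=D^kM(0)$ of
\[
M(z):=\frac{1}{\eta^3}\left(A_+(z)-\frac{T(z)}2\right)=\frac1{2\eta^3}\sum_{n\in\frac12+\Z}(-1)^{n-\frac12}\,\frac{1+iq^n}{1-iq^n}\,q^{\frac{n^2}2}\zeta^n .
\]

\begin{corollary}\label{C:key}
We have $M_0=1/\Theta$, and \eqref{E:key} holds.
\end{corollary}

\begin{proof}
We expand Theorem \ref{T:product} in powers of $h:=2\pi iz$. Inserting
\[
(\pm q^{n+1})_n(\pm q^{2n+2};q^2)_\infty=\frac{(\pm q;q^2)_n(\pm q^2;q^2)_\infty}{(\pm q)_n},\qquad (q)_{2n}=(q;q^2)_n(q)_n(-q)_n
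\]
into \eqref{E:P} gives
\[
\Theta\bar P_\omega(q)=\sum_{n\ge1}\frac{(q)_{n-1}(q)_n(-q;q^2)_n}{(q)_{2n}}\,q^n .
\]
Since $(\zeta)_n=(1-e^h)(\zeta q)_{n-1}$ for $n\ge1$, this and \eqref{E:theta} show that
\[
S(z)=1+\left(\tfrac12-\Theta\bar P_\omega(q)\right)h+O(h^2),\qquad T(z)=\eta^3h+O(h^3).
\]
Replacing $n$ by $-n$ in the series for $M$ yields $\eta^3M(-z)=A_-(z)-\frac12T(z)$. Hence
\[
\eta^{-3}A_\pm(z)=M_0+\left(\tfrac12\pm M_1\right)h+\tfrac12M_2h^2+O(h^3).
\]
After division by $\eta^6$, Theorem \ref{T:product} now reads
\[
\frac h\Theta+\left(\frac1{2\Theta}-\bar P_\omega(q)\right)h^2=M_0h+\left(\frac14-M_1^2+M_0M_2\right)h^2+O(h^3).
\]
The coefficients of $h$ and $h^2$ give the two claims.
\end{proof}

\begin{remark}
The expansions begin $M_0=1+2q^2+4q^4+\cdots$, $M_1=iq^{\frac12}(1+2q+4q^2+6q^3+\cdots)$, and $4M_2=1-8q-22q^2-48q^3-84q^4-\cdots$. Thus \eqref{E:key} gives $\bar P_\omega(q)=q+2q^2+4q^3+5q^4+\cdots$, as does \eqref{E:P}.
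\end{remark}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

The completion is defined in \cite{BJM} by
\[
\widehat P_\omega(\tau):=\frac{i\,\mathcal F'(0)^2}{4\pi^2\eta^6}+\frac{e^{-\frac{\pi i}4}\mathcal F''(0)}{4\pi^2\eta^3\Theta},
\qquad
\mathcal F(z):=q^{-\frac18}\zeta^{\frac12}\vartheta(z)\,\widehat\mu\left(z,\frac\tau2+\frac14\right).
\]
In terms of $\widehat M(z):=e^{-\frac{\pi i}4}\eta^{-3}\mathcal F(z)$ and $\widehat M_k:=D^k\widehat M(0)$, this says that
\begin{equation}\label{E:Phat}
\widehat P_\omega=\widehat M_1^2-\frac{\widehat M_2}{\Theta}.
\end{equation}
We need two lemmas. The first compares $\widehat M_k$ with $M_k$, and the second gives its transformation law.

\begin{lemma}\label{L:split}
We have $\widehat M_0=1/\Theta$, $\widehat M_1=M_1+N_1$, and $\widehat M_2=M_2+N_2$, where
\begin{align*}
N_1(\tau)&:=\frac i{\sqrt\pi}\sum_{m\ge0}(-1)^m\,\Gamma\left(\tfrac12,2\pi(2m+1)^2v\right)q^{-\frac{(2m+1)^2}2},\\
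N_2(\tau)&:=-\frac1{\pi\sqrt{2v}}-\frac2{\sqrt\pi}\sum_{m\ge1}(-1)^mm\,\Gamma\left(-\tfrac12,8\pi m^2v\right)q^{-2m^2}.
\end{align*}
\end{lemma}

\begin{proof}
Write the summation index of $R$ as $n+\frac12$ with $n\in\Z$. The difference $\sgn(n+\frac12)-\sgn(n)$ is $1$ for $n=0$ and $0$ otherwise, so $q^{-\frac18}\zeta^{\frac12}R(z-\frac\tau2-\frac14)=e^{\frac{\pi i}4}(1+r(z))$ with
\[
r(z):=\sum_{n\in\Z}\left(\sgn(n)-E\left(\left(n+\frac yv\right)\sqrt{2v}\right)\right)(-i)^nq^{-\frac{n^2}2}\zeta^{-n}.
\]
Taking $w=\frac\tau2+\frac14$ in \eqref{E:thetamu}, so that $e^{2\pi iw}=iq^{\frac12}$, we get
\[
\widehat M(z)=\frac1{\eta^3}\left(A_+(z)-\frac{T(z)}2(1+r(z))\right)=M(z)-\frac{T(z)r(z)}{2\eta^3}.
\]
As $T(0)=D^2T(0)=0$ and $DT(0)=\eta^3$, it follows that
\[
\widehat M_0=M_0=\frac1\Theta,\qquad \widehat M_1=M_1-\frac{r(0)}2,\qquad \widehat M_2=M_2-Dr(0).
\]
Pairing $n$ with $-n$ and using \eqref{E:E}, we find that $-\frac12r(0)=N_1$. Since $Dy=-\frac1{4\pi}$, we also have
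\[
Dr(0)=\sum_{n\in\Z}\left(\frac{e^{-2\pi n^2v}}{\pi\sqrt{2v}}-\frac{|n|}{\sqrt\pi}\,\Gamma\left(\tfrac12,2\pi n^2v\right)\right)(-i)^nq^{-\frac{n^2}2}.
\]
For $n\ne0$ the expression in parentheses equals $\frac{|n|}{2\sqrt\pi}\Gamma(-\frac12,2\pi n^2v)$, because $\Gamma(\frac12,t)=t^{-\frac12}e^{-t}-\frac12\Gamma(-\frac12,t)$. The same pairing then gives $-Dr(0)=N_2$.
\end{proof}

For the transformation law we let the torsion point vary, and we normalize at $z=0$ so that no roots of unity have to be tracked. Given a row vector $\alpha=(\lambda,\kappa)\in\Q^2\setminus\Z^2$, put $w:=\lambda\tau+\kappa$ and
\[
G_\alpha(z;\tau):=\zeta^\lambda\vartheta(z)\widehat\mu(z,w),\qquad \Phi_\alpha(z;\tau):=\frac{G_\alpha(z;\tau)}{G_\alpha(0;\tau)}.
\]
Only the term $n=0$ in the definition of $\mu(z,w)$ contributes at $z=0$, and so $G_\alpha(0)=-i\eta^3/\vartheta(w)\neq0$. The function $\widehat M$ is a multiple of $G_{(\frac12,\frac14)}$ and takes the value $1/\Theta$ at $z=0$. Thus
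\begin{equation}\label{E:MPhi}
\widehat M=\frac1\Theta\,\Phi_{\left(\frac12,\frac14\right)}.
\end{equation}

\begin{lemma}\label{L:Phi}
The function $\Phi_\alpha$ depends only on $\alpha$ modulo $\Z^2$. For $\gamma=\sm abcd\in\SL_2(\Z)$, we have
\[
\Phi_{-\alpha}(z;\tau)=\Phi_\alpha(-z;\tau),\qquad \Phi_\alpha\left(\frac z{c\tau+d};\gamma\tau\right)=\Phi_{\alpha\gamma}(z;\tau).
\]
\end{lemma}

\begin{proof}
Every $\Phi_\alpha$ equals $1$ at $z=0$. It therefore suffices to prove each claim for $G_\alpha$ up to a non-zero factor independent of $z$, a relation that we denote by $\doteq$. Lemma \ref{L:Zw} gives $\widehat\mu(z,w+\ell\tau+m)\doteq\zeta^{-\ell}\widehat\mu(z,w)$ and $G_{-\alpha}(z)=-G_\alpha(-z)$, which settles the first two claims.

For the third, write $\alpha\gamma=(\lambda^*,\kappa^*)$ and $w^*:=\lambda^*\tau+\kappa^*$. Then $\lambda\cdot\gamma\tau+\kappa=\frac{w^*}{c\tau+d}$ and $\lambda+cw^*=\lambda^*(c\tau+d)$. By Lemma \ref{L:Zw},
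\[
G_\alpha\left(\frac z{c\tau+d};\gamma\tau\right)\doteq e^{\frac{\pi i}{c\tau+d}\left(2\lambda z+cz^2-c(z-w^*)^2\right)}\vartheta(z)\widehat\mu(z,w^*)\doteq\zeta^{\lambda^*}\vartheta(z)\widehat\mu(z,w^*).\qedhere
\]
\end{proof}

We can now prove a precise form of Theorem \ref{T:main}. For $\gamma\in\Gamma_0(4)$ let $\varepsilon(\gamma):=(-1)^{b+\frac{d-1}2}$, and recall $\chi$ from \eqref{E:chi}. The group used in \cite{BJM} is
\[
\Gamma:=\left\{\sm abcd\in\Gamma_0(4):\ \tfrac c4\equiv\tfrac{d-1}2\equiv b\pmod 2\right\}.
\]
Finally, set
\[
f_1:=v^{\frac32}\,\overline{\eta(4\tau)^3},\qquad f_2:=\frac{\mathcal F'(0)}{\eta^3}=2\pi e^{\frac{3\pi i}4}\widehat M_1,\qquad f_3:=\frac1\Theta,\qquad f_4:=v^{\frac12}\,\overline{\Theta}.
\]
Note that $\eta(4\tau)^3$ is a cusp form of weight $\frac32$ and that $\Theta^{\pm1}$ is weakly holomorphic of weight $\pm\frac12$, each on $\Gamma_0(4)$ with a multiplier.

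\begin{theorem}\label{T:precise}
The following statements hold.

\noindent\textnormal{i)} The function $\widehat P_\omega$ has weight $1$ on $\Gamma_0(4)$ with multiplier $\chi(\gamma)^2=i^{\frac{cd}4-d+1}$. On $\Gamma$ this multiplier equals $e^{\frac{\pi ic}8}$.

\noindent\textnormal{ii)} We have
\[
\widehat P_\omega=\left(\bar P_\omega(q)+\frac14-\frac{\eta(4\tau)}{2\eta(2\tau)^2}\right)+\left(2M_1N_1+N_1^2-\frac{N_2}\Theta\right).
\]
Every term in the expansion of the second bracket contains an incomplete gamma function or the factor $v^{-\frac12}$, so the first bracket is the holomorphic part of $\widehat P_\omega$.

\noindent\textnormal{iii)} We have
\[
L\left(\widehat P_\omega\right)=\frac{\sqrt2\,e^{\frac{3\pi i}4}}\pi f_1f_2-\frac1{2\sqrt2\,\pi}f_3f_4 .
\]
Here $f_2$ is a harmonic Maass form on $\Gamma_0(4)$ with weight $\frac12$, multiplier $\varepsilon\chi$, and shadow $2\sqrt2\,\pi e^{-\frac{\pi i}4}\eta(4\tau)^3$.
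\end{theorem}

\begin{proof}
i) Let $\alpha=(\frac12,\frac14)$ and $\gamma\in\Gamma_0(4)$. Then
\[
\alpha\gamma=\left(\frac a2+\frac c4,\frac{2b+d}4\right)\equiv\varepsilon(\gamma)\alpha\pmod{\Z^2},
\]
so Lemma \ref{L:Phi} gives $\Phi_\alpha(\frac z{c\tau+d};\gamma\tau)=\Phi_\alpha(\varepsilon(\gamma)z;\tau)$. Applying $D^k$ at $z=0$ and using \eqref{E:MPhi} and \eqref{E:chi}, we obtain
\begin{equation}\label{E:Mtrans}
\widehat M_k(\gamma\tau)=\varepsilon(\gamma)^k\chi(\gamma)(c\tau+d)^{k-\frac12}\widehat M_k(\tau).
\end{equation}
Hence both terms of \eqref{E:Phat} have weight $1$ and multiplier $\chi^2$. For $\gamma\in\Gamma$ the product $(\frac c4-1)(d-1)$ is divisible by $4$, and so $\chi(\gamma)^2=i^{\frac c4}$.

ii) Insert Lemma \ref{L:split} into \eqref{E:Phat} and apply Corollary \ref{C:key}.

iii) By Lemma \ref{L:split}, \eqref{E:LGamma}, and \eqref{E:GJ},
\[
L\left(\widehat M_1\right)=L(N_1)=-\sqrt2\,if_1,\qquad L\left(\widehat M_2\right)=L(N_2)=\frac{f_4}{2\sqrt2\,\pi}.
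\]
Together with \eqref{E:Phat}, these give the stated values of $L(\widehat P_\omega)$ and $\xi_{\frac12}(f_2)$. The transformation law of $f_2$ is the case $k=1$ of \eqref{E:Mtrans}.

By Lemma \ref{L:BF}, it remains to bound $f_2$ at the cusps. The eta-quotient $1/\Theta$ grows at most exponentially at each of them. By \eqref{E:MPhi} and Lemma \ref{L:Phi}, it is thus enough to show that $D\Phi_\alpha(0)=O(e^{Cv})$ for each fixed $\alpha=(\lambda,\kappa)\in\Q^2\setminus\Z^2$. From \eqref{E:thetamu},
\[
D\Phi_\alpha(0)=i\vartheta(w)\left(\frac{e^{\pi iw}}{\eta^3}\sum_{n\in\Z}\frac{(-1)^n(n+\lambda)q^{\frac{n(n+1)}2}}{1-e^{2\pi i\kappa}q^{n+\lambda}}-\frac{R(-w)}2\right).
\]
For $v\ge1$ the denominators in the sum are bounded away from $0$, since $\alpha\notin\Z^2$. By \eqref{E:E}, the $n$th term of $R(-w)$ is at most $e^{-\pi(n-\lambda)^2v}$ in absolute value once $|n|>|\lambda|$. The finitely many other terms, as well as $\vartheta(w)$ and $e^{\pi iw}\eta^{-3}$, grow at most exponentially. This proves the bound.
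\end{proof}

\begin{remark}
We compare Theorem \ref{T:precise} with Theorem 4.4 in the arXiv version of \cite{BJM}. The transformation law on $\Gamma$, the holomorphic part, the term involving $f_1f_2$, and the shadow of $f_2$ are identical. There are two differences in iii).

First, the second term of $L(\widehat P_\omega)$ appears there with an extra factor $e^{\frac{\pi i}4}$, and with $\frac{\eta(2\tau)^5}{\eta(\tau)^2\eta(4\tau)^2}$ instead of $\Theta$ in the definition of $f_4$. This should be replaced by the term above. In the last step of the calculation there, the point $-\frac\tau2-\frac14$ is changed to $-\frac\tau2-\frac12$; the derivative of $R$ computed earlier in that proof agrees with our $Dr(0)$. The conclusion that the depth is $2$ is unaffected.

Second, on $\Gamma$ we have $\varepsilon=1$, and \eqref{E:chi} reduces to $(\frac cd)\,i^{\frac c8}(-1)^{\frac{d-1}4}$ if $8\mid c$ and to $(\frac cd)\,ie^{-\frac{\pi ic}{16}}$ otherwise. This is the multiplier $\chi_2$ of \cite{BJM} together with the symbol $(\frac cd)$, which is not displayed there.
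\end{remark}

\begin{thebibliography}{99}

\bibitem{A} G. E. Andrews, \emph{The theory of partitions}, Cambridge University Press, 1998.

\bibitem{Aspt} G. E. Andrews, \emph{The number of smallest parts in the partitions of $n$}, J. Reine Angew. Math. \textbf{624} (2008), 133--142.

\bibitem{ADSY} G. E. Andrews, A. Dixit, D. Schultz, and A. J. Yee, \emph{Overpartitions related to the mock theta function $\omega(q)$}, Acta Arith. \textbf{181} (2017), 253--286.

\bibitem{ADY} G. E. Andrews, A. Dixit, and A. J. Yee, \emph{Partitions associated with the Ramanujan/Watson mock theta functions $\omega(q)$, $\nu(q)$ and $\phi(q)$}, Res. Number Theory \textbf{1} (2015), Art. 19.

\bibitem{Br} K. Bringmann, \emph{On the explicit construction of higher deformations of partition statistics}, Duke Math. J. \textbf{144} (2008), 195--233.

\bibitem{BJM} K. Bringmann, C. Jennings-Shaffer, and K. Mahlburg, \emph{On a modularity conjecture of Andrews, Dixit, Schultz, and Yee for a variation of Ramanujan's $\omega(q)$}, Adv. Math. \textbf{325} (2018), 505--532. References are to arXiv:1612.08219.

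\bibitem{BRZ} K. Bringmann, L. Rolen, and S. Zwegers, \emph{On the modularity of certain functions from the Gromov--Witten theory of elliptic orbifolds}, R. Soc. Open Sci. \textbf{2} (2015), 150310.

\bibitem{BF} J. H. Bruinier and J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. \textbf{125} (2004), 45--90.

\bibitem{JS} C. Jennings-Shaffer, \emph{Exotic Bailey--Slater spt-functions III: Bailey pairs from groups B, F, G, and J}, Acta Arith. \textbf{173} (2016), 317--364.

\bibitem{Kn} M. I. Knopp, \emph{Modular functions in analytic number theory}, Markham, Chicago, 1970.

\bibitem{Mo} E. T. Mortenson, \emph{A double-sum Kronecker-type identity}, arXiv:1601.01913.

\bibitem{Zw} S. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Universiteit Utrecht, 2002.

\end{thebibliography}

\end{document}
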